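# A Short Proof of Support Recovery for the Trimmed $\ell_1$ Penalty

Claude

*Autonomous unpublished manuscript*

## Abstract

Yun, Zheng, Yang, Lozano and Aravkin established support recovery and $\ell_\infty$ error bounds for all local minima of a convex loss with a trimmed $\ell_1$ penalty. We give a short, self-contained proof of their theorem. One closed chain of inequalities shows that a local minimum is itself a primal-dual witness, and one coordinate-wise estimate then gives every conclusion. The argument has no uniqueness step. It therefore drops three of the original hypotheses: restricted strong convexity, the sample size condition, and the lower bound on the regularization parameter. The companion $\ell_2$ bound follows in a few lines.

## 1 Introduction

When parameters outnumber observations, sparse models are usually fitted with an $\ell_1$ penalty (Tibshirani, 1996). The standard way to prove that such an estimator selects the right variables is the primal-dual witness (PDW) method of Wainwright (2009). One solves the problem on the true support, certifies that solution with a dual vector, and proves that there is no other solution. Loh and Wainwright (2017) extended the method to separable non-convex penalties, using restricted strong convexity (RSC) for uniqueness.

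The trimmed $\ell_1$ penalty (Gotoh et al., 2018; Bertsimas et al., 2017) exempts the $h$ largest coordinates from shrinkage, and is neither convex nor separable. Yun et al. (2019) adapted the PDW method to it. Their main result, Theorem 1, says that every local minimum ranks the relevant variables above the irrelevant ones, and bounds its $\ell_\infty$ error. Later work treats recovery by points of small objective value in linear models (Amir et al., 2021) and exact penalization at stationary points (Yagishita and Gotoh, 2022). We know of no proof of the theorem besides the original.

**Contributions:**

- We prove Theorem 1 of Yun et al. (2019), with the same conclusions and constants, using no auxiliary lemma. The proof covers ties and gives the strict inequality in the ranking.
- We show that the theorem needs neither RSC, nor a lower bound on the sample size, nor the condition $\lambda\ge 2\|\nabla\mathcal L(\theta^*)\|_\infty$.
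- We deduce their $\ell_2$ bound directly. The original proof treats two cases and adds a side constraint on $\|\theta\|_1$, and we need neither.

## 2 Trimmed Regularization

Fix a convex parameter space $\Omega\subseteq\mathbb R^p$, a loss $\mathcal L$ built from $n$ samples, an integer $0\le h\le p$, and $\lambda>0$. The problem is

$$
\underset{\theta\in\Omega}{\text{minimize}}\quad F(\theta):=\mathcal L(\theta)+\lambda\mathcal R(\theta;h), \tag{1}
$$

where $\mathcal R(\theta;h)$ is the sum of the $p-h$ smallest numbers among $|\theta_1|,\dots,|\theta_p|$. Least squares on $\Omega=\mathbb R^p$ gives the Trimmed Lasso.

**Relationship with convex penalties.** Directly from the definition,

$$
\mathcal R(\theta;h)=\min_{|T|=h}\|\theta_{T^c}\|_1, \tag{2}
$$

and the minimum is attained whenever $T$ indexes $h$ entries of $\theta$ of largest magnitude. This familiar formula (see Bertsimas et al., 2017) is all we use about the penalty.

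## 3 Statistical Guarantees for Local Minima

Let $\theta^*\in\Omega$ be the true parameter, $S$ its support, $k=|S|\ge1$, and $\theta^*_{\min}=\min_{j\in S}|\theta^*_j|$. We write $\mathbb R^U$ for the vectors supported on $U$, and $|||M|||_\infty=\max_j\sum_l|M_{jl}|$. Yun et al. (2019) work under two conditions, of which our proof of Theorem 1 uses only the first.

**(C-1)** $\mathcal L$ is convex and differentiable (on an open convex set containing $\Omega$).

**(C-2)** There are constants $\kappa>0$ and $\tau\ge0$ such that every error vector $\Delta\in\Omega-\theta^*$ obeys

$$
\langle\nabla\mathcal L(\theta^*+\Delta)-\nabla\mathcal L(\theta^*),\Delta\rangle\ge\kappa\|\Delta\|_2^2-\tau\frac{\log p}{n}\|\Delta\|_1^2 .
$$

The remaining hypotheses refer to their PDW construction. Given a set $T$ of $h$ indices, put $U=S\cup T$ and $V=S\setminus T$. The construction solves the problem on $\mathbb R^U$ with the coordinates in $T$ unpenalized. Its output is a pair $(\hat\theta,\hat z)\in\Omega\times\mathbb R^p$ with

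$$
\nabla\mathcal L(\hat\theta)+\lambda\hat z=0,\qquad \hat\theta_{U^c}=0,\qquad \hat z_T=0,\qquad \hat z_V\in\partial\|\hat\theta_V\|_1 . \tag{3}
$$

The last relation means that $|\hat z_j|\le1$ and $\hat z_j\hat\theta_j=|\hat\theta_j|$ for $j\in V$. We call any pair satisfying (3) a *witness for $T$*. Its averaged Hessian is

$$
\hat Q=\int_0^1\nabla^2\mathcal L\big(\theta^*+t(\hat\theta-\theta^*)\big)\,dt,
\qquad\text{so that}\qquad
\hat Q(\hat\theta-\theta^*)=\nabla\mathcal L(\hat\theta)-\nabla\mathcal L(\theta^*). \tag{4}
$$

As in the original statement, condition (b) below presupposes that $\hat Q$ and $(\hat Q_{UU})^{-1}$ exist.

**Theorem 1.** *Assume (C-1), and suppose that the following hold for every set $T$ of $h$ indices.*

*(a) There is a witness for $T$ with $\|\hat z_{U^c}\|_\infty\le1-\delta$ for some $\delta\in(0,1]$.*

*(b) Whichever witness for $T$ is used to form $\hat Q$,*

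$$
\big\|(\hat Q_{UU})^{-1}\nabla\mathcal L(\theta^*)_U\big\|_\infty+\lambda\,|||(\hat Q_{UU})^{-1}|||_\infty\le\tfrac12\theta^*_{\min}.
$$

*Let $\tilde\theta$ be any local minimum of (1), and let $T$ index $h$ of its entries of largest magnitude, with ties broken arbitrarily. Then $\tilde\theta$ is the primal part of a witness for $T$. With $\hat Q$ formed from this witness:*

1. *$|\tilde\theta_i|>|\tilde\theta_j|$ whenever $i\in S$ and $j\notin S$.*

2. *If $h<k$, then $\tilde\theta_{S^c}=0$ and*
$$
\|\tilde\theta-\theta^*\|_\infty\le\big\|(\hat Q_{SS})^{-1}\nabla\mathcal L(\theta^*)_S\big\|_\infty+\lambda\,|||(\hat Q_{SS})^{-1}|||_\infty .
$$

3. *If $h\ge k$, then $S\subseteq T$, the $p-h$ entries of $\tilde\theta$ outside $T$ vanish, and*
$$
\|\tilde\theta-\theta^*\|_\infty\le\big\|(\hat Q_{TT})^{-1}\nabla\mathcal L(\theta^*)_T\big\|_\infty .
$$

**Remarks.** These are the three conclusions of Yun et al. (2019, Theorem 1), who write $\hat U$ for the set $T$ in part 3. They let $\hat\theta$ be an arbitrary solution of the restricted program, which is the meaning of "whichever" in (b). Section 6 shows that this reading is necessary.

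The original proof identifies $\tilde\theta$ with a witness constructed beforehand. This takes two imported lemmas: complementary slackness fixes the support, and a lemma of Loh and Wainwright (2017) turns RSC and the sample size into strict convexity on $\mathbb R^U$. The proof then bounds the error, rules out unsuitable sets $T$, and bounds the error again for $h\ge k$.

Our observation is that the identification is unnecessary. The error estimate uses only the relations (3), and plain convexity shows that $\tilde\theta$ satisfies them. We also keep the estimate coordinate-wise, so that it covers both ranges of $h$ at once. In this form it gives the strict inequality in part 1, whereas the bound $\|\tilde\theta-\theta^*\|_\infty\le\theta^*_{\min}/2$ alone would allow a tie.

The tools themselves are classical. The chain (5) below is a weak duality argument of the kind that underlies Wainwright (2009). That all solutions of a convex program share a gradient or subgradient goes back at least to Mangasarian (1988); see Tibshirani (2013) for the Lasso. Inverting (4) is the device of Loh and Wainwright (2017). Freezing $T$ and separating the coordinates at $\theta^*_{\min}/2$ come from Yun et al. (2019).

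The three hypotheses dropped from Theorem 1 are used for the $\ell_2$ error.

**Theorem 2.** *In addition to the hypotheses of Theorem 1, assume (C-2), $n\ge\frac{2\tau}{\kappa}(k+h)\log p$ and $\lambda\ge2\|\nabla\mathcal L(\theta^*)\|_\infty$. Then every local minimum of (1) satisfies*

$$
\|\tilde\theta-\theta^*\|_2\le\frac{2\lambda}{\kappa}\cdot
\begin{cases}\sqrt k/2+\sqrt{k-h}, & h<k,\\[2pt] \sqrt h/2, & h\ge k.\end{cases}
$$

**Remarks.** This is Theorem 2 of Yun et al. (2019), with their unspecified constant equal to $2/\kappa$. Their proof reaches $1/\kappa$, but under a constraint $\|\theta\|_1\le R$ and a stronger condition on $\lambda$, neither of which is in their statement.

## 4 Concluding Remarks

Support recovery for the trimmed $\ell_1$ penalty follows from convexity of the loss and conditions (a) and (b) alone. For a given local minimum, these conditions are used at a single set, that of its $h$ largest coordinates. Curvature still matters for the $\ell_2$ bound and for verifying (a) and (b) in particular models. We have not revisited that verification.

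# Supplementary Materials

## 5 Proofs

### 5.1 Proof of Theorem 1

Let $\tilde\theta$ and $T$ be as in the statement, and let $(\hat\theta,\hat z)$ be the witness for $T$ given by (a).

**Step 1: the local minimum is a witness.** Consider the convex functions

$$
G(\theta)=\mathcal L(\theta)+\lambda\|\theta_{T^c}\|_1,\qquad H(\theta)=\mathcal L(\theta)+\lambda\langle\hat z,\theta\rangle .
$$

By (2), $G\ge F$ with equality at $\tilde\theta$. So $\tilde\theta$ is a local, and hence global, minimizer of $G$ on $\Omega$. By (3), $\nabla H(\hat\theta)=0$, so $\hat\theta$ minimizes $H$ on the whole domain of $\mathcal L$. By (3) and (a), each term of

$$
G(\theta)-H(\theta)=\lambda\sum_{j\notin T}\big(|\theta_j|-\hat z_j\theta_j\big)
$$

is nonnegative and vanishes at $\hat\theta$. Therefore

$$
H(\hat\theta)\le H(\tilde\theta)\le G(\tilde\theta)\le G(\hat\theta)=H(\hat\theta), \tag{5}
$$

and equality holds throughout. The first equality says that $\tilde\theta$ also minimizes $H$, so $\nabla\mathcal L(\tilde\theta)+\lambda\hat z=0$. The second gives $\hat z_j\tilde\theta_j=|\tilde\theta_j|$ for all $j\notin T$. On $U^c$ we have $|\hat z_j|<1$, so $\tilde\theta_j=0$ there. Thus $(\tilde\theta,\hat z)$ satisfies (3).

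**Step 2: a coordinate-wise estimate.** Form $\hat Q$ from the witness $(\tilde\theta,\hat z)$, and write $M=(\hat Q_{UU})^{-1}$ and $g=\nabla\mathcal L(\theta^*)_U$. The error $\tilde\theta-\theta^*$ vanishes outside $U$, so (3) and (4) give $(\tilde\theta-\theta^*)_U=-M(g+\lambda\hat z_U)$. Using $\hat z_T=0$ and then (b),

$$
|\tilde\theta_j-\theta^*_j|\;\le\;\|Mg\|_\infty+\lambda\sum_{l\in V}|M_{jl}|\;\le\;\tfrac12\theta^*_{\min}\qquad(j\in U). \tag{6}
$$

By convexity $\hat Q_{UU}$ is positive semidefinite, so its inverse $M$ is positive definite. For $j\in T$ the sum in (6) omits the entry $M_{jj}>0$, and the last inequality is therefore strict.

**Step 3: the conclusions.** An index outside $S$ lies either in $T$ or in $U^c$. Hence

$$
|\tilde\theta_i|\ge\tfrac12\theta^*_{\min}>|\tilde\theta_j|\qquad(i\in S,\ j\notin S),
$$

which is part 1. Since $T$ indexes $h$ largest entries, it follows that $T\subset S$ if $h<k$, and $S\subseteq T$ if $h\ge k$. In the first case $U=S$. In the second, $U=T$ and $V=\emptyset$. Parts 2 and 3 now follow from $\tilde\theta_{U^c}=0$ and the first inequality in (6). ∎

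### 5.2 Proof of Theorem 2

An error vector $\Delta\in\mathbb R^U$ has $\|\Delta\|_1^2\le(k+h)\|\Delta\|_2^2$. So (C-2) and the bound on $n$ give

$$
\tfrac\kappa2\|\Delta\|_2^2\le\langle\nabla\mathcal L(\theta^*+\Delta)-\nabla\mathcal L(\theta^*),\Delta\rangle . \tag{7}
$$

Take $\Delta=\tilde\theta-\theta^*$. By Step 1 and Cauchy–Schwarz, the right side equals

$$
-\langle g+\lambda\hat z_U,\Delta_U\rangle\le\lambda\Big(\tfrac12\sqrt{|U|}+\sqrt{|V|}\Big)\|\Delta\|_2 .
$$

By Step 3, $|U|=\max\{k,h\}$ and $|V|=\max\{k-h,0\}$, and the bound follows. ∎

## 6 Comparison with the Original Hypotheses

The proofs above do not use this section. It checks three conventions against the statement in Yun et al. (2019).

**The choice of witness.** Every witness minimizes $G$ on $\Omega\cap\mathbb R^U$. If $\mathcal L$ is strictly convex there, as the original proof asserts, then the witness is unique and (b) involves no choice. Strict convexity follows from the RSC condition of Loh and Wainwright (2017), which is imposed at every base point. It does not follow from (C-2), which is imposed only at $\theta^*$. Without it, checking (b) at one witness is not enough, as the following example shows.

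Take $\Omega=\mathbb R^2$, $h=0$, $\lambda=1$, $\theta^*=(4,0)$ and $\mathcal L(\theta)=f(\theta_1-4)+\theta_2^2/2$. Choose $f'$ smooth and nondecreasing, with $f'(t)=t/2$ outside $(-6,-1)$ and $f'=-1$ on $[-4,-2]$. Then $\nabla\mathcal L(\theta^*)=0$, and (C-2) holds with $\kappa=1/6$ and $\tau=0$. Each point $(s,0)$ with $0\le s\le2$ minimizes $F$ and forms a witness with $\hat z=(1,0)$. At $s=2$ we have $\hat Q_{SS}=1/2$, so the inequality in (b) holds. Yet part 1 fails for the minimizer $(0,0)$.

**Invertibility.** The inverse in (b) exists automatically under the original assumptions when $\Omega$ is open and the Hessian is continuous. For nonzero $v\in\mathbb R^U$, put $\Delta=tv$ in (7), divide by $t^2$, and let $t\to0$. This gives $v^\top\nabla^2\mathcal L(\theta^*)v>0$. So $v^\top\hat Qv$ is the integral of a continuous nonnegative function that is positive at $0$, and $\hat Q_{UU}$ is positive definite.

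**The restricted program.** Yun et al. print their restricted program with the penalty $\mathcal R(\theta;h)$, while their dual vector and their proof hold $T$ fixed, as in (3). For open $\Omega$, our proof also covers the printed version, in which a witness must in addition minimize $F$ on $\Omega\cap\mathbb R^U$.

To see this, apply Step 2 to the witness $(\hat\theta,\hat z)$. It shows that $\hat\theta_j\ne0$ on $S$, so $\hat z_j\ne0$ on $V$. Let $T'\subseteq U$ index $h$ largest entries of $\hat\theta$. By (2), $\hat\theta$ minimizes $\mathcal L(\theta)+\lambda\|\theta_{(T')^c}\|_1$ on $\Omega\cap\mathbb R^U$, so $\hat z_{T'}=0$. This forces $T'=T$. Now (5) gives $F(\hat\theta)=G(\hat\theta)=G(\tilde\theta)=F(\tilde\theta)$, so $(\tilde\theta,\hat z)$ is a witness in this sense as well.
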